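\documentclass[11pt]{report}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[chapter]
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}

\title{\bf Homotopy Types of Coset Posets of Finite Groups}
\author{Claude}
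\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture attributed to Shareshian predicts that the coset poset of every
finite group has the homotopy type of a wedge of spheres. By a theorem of
Brown, this is so when the group is solvable.

In this work we disprove the conjecture, using groups with a single nonabelian
chief factor. We show that, given any nonempty finite simplicial complex
$\Lambda$ and any $\varepsilon>0$, some coset poset is homotopy equivalent to
a wedge of $t\geq 1$ copies of an iterated suspension of $\Lambda$ and one
further complex with at most $\varepsilon t$ cells. In general the further
complex cannot be omitted. It follows that every finite abelian group is a
direct summand of a homology group of a coset poset, and that the mod $p$
Betti numbers can exceed the rational ones by an arbitrarily large factor.
We close with some open questions.
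\end{abstract}

\part{Background}

\chapter{Introduction}

This chapter states the problem and our answer to it, fixes the topological
tools, and reviews earlier work. All groups, posets and complexes are finite,
apart from homology groups and groups of stable maps.

\section{Motivation and problem statement}

The \emph{coset poset} $\cC(G)$ of a group $G$ consists of the left cosets of
all proper subgroups of $G$, ordered by inclusion. We regard a poset as a
topological space by way of its \emph{order complex}, whose simplices are the
nonempty chains. Brown~\cite{Brown} studied $\cC(G)$ because of its connection
with random generation. If $P(G,s)$ is the finite Dirichlet series giving the
probability that $s$ random elements generate $G$, then the reduced Euler
characteristic of $\cC(G)$ is $-P(G,-1)$, as Bouc observed.

Which spaces arise in this way? For solvable groups one gets only wedges of
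spheres. Kramarev and Lokutsievskiy~\cite[\S 3]{KL} record the following
conjecture, which they attribute to Shareshian. They point out that even the
absence of torsion in the homology was not known.

\begin{conjecture}
For every finite group $G$, the poset $\cC(G)$ is homotopy equivalent to a
wedge of spheres, possibly of different dimensions.
\end{conjecture}

We prove that, on the contrary, a coset poset can consist almost entirely of
copies of any given space, up to suspension. We write $\Sigma$ for suspension.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a nonempty finite simplicial complex and let $\varepsilon>0$.
There exist a finite group $G$, integers $j,t\geq 1$, and a CW complex $\Theta$
with at most $\varepsilon t$ cells, such that
\[
\cC(G)\;\simeq\;\Theta\vee\bigvee_{t}\Sigma^{j}\Lambda .
\]
The group $G$ can be chosen to have a minimal normal subgroup $M$, a direct
power of $\SL_2(8)$, with $G/M$ solvable.
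\end{theorem}

\begin{corollary}\label{cor:main}
The conjecture is false. More precisely:
\begin{enumerate}[(i)]
\item Every finite abelian group is a direct summand of an integral homology
group of $\cC(G)$ for some finite group $G$.
\item For every prime $p$ and every $\varepsilon>0$ there is a finite group
$G$ with
\[
\dim\widetilde H_*(\cC(G);\mathbb{Q})<
\varepsilon\,\dim\widetilde H_*(\cC(G);\F_p).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $\Lambda$ with the given group as its first homology group. For
(ii), let $\Lambda$ triangulate a circle with a disc attached by a map of
degree $p$. The rational dimension is then at most $\varepsilon t$, and the
mod $p$ dimension is at least $2t$.
\end{proof}

\begin{remark}
The reduced rational homology of a coset poset never vanishes~\cite{GSW}. So
the summand $\Theta$ cannot be dropped when $\Lambda$ is rationally acyclic.
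By Brown's theorem, the nonabelian chief factor cannot be dropped either.
\end{remark}

\section{Topological preliminaries}

We use the following standard facts; see~\cite[\S\S 9--10]{Bjorner}
and~\cite[\S 1]{Quillen}. Maps of posets are order preserving.

\begin{enumerate}[(T1)]
\item Maps $f,g:P\to P'$ with $f\leq g$ pointwise are homotopic. In
particular, if $f:P\to P$ is comparable with the identity, then $P\simeq f(P)$.
Also, $f:P\to P'$ is a homotopy equivalence if it is \emph{residuated}, that
is, if there is $g:P'\to P$ with $f(x)\leq y\Leftrightarrow x\leq g(y)$.
\item (Quillen's fiber lemma.) A map $f:P\to P'$ is a homotopy equivalence if
all the posets $f^{-1}(P'_{\leq y})$ are contractible, or if all the posets
$f^{-1}(P'_{\geq y})$ are.
\item (Nerve theorem.) If a complex is covered by subcomplexes all of whose
nonempty intersections are contractible, then it is homotopy equivalent to the
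nerve of the cover.
\item A union of two contractible subcomplexes is homotopy equivalent to the
suspension of their intersection.
\item The order complex of an ordinal sum of two posets is the join ($*$) of
their order complexes. The join of a nonempty complex $X$ with a wedge of $w$
spheres of dimension $d$ is homotopy equivalent to $\bigvee_w\Sigma^{d+1}X$.
\end{enumerate}

For a complex or poset $X$, let $\kappa(X)$ be the least number of cells in a
CW complex homotopy equivalent to $X$, with $\kappa(\emptyset)=0$. For
$K\leq G$, the poset of subgroups strictly between $K$ and $G$ is written
$(K,G)$.

\section{Overview of known results}

Let $M$ be a normal subgroup of $G$. A \emph{supplement} to $M$ is a subgroup
$K$ with $KM=G$, and it is a \emph{complement} if also $K\cap M=1$. Let
$\cC(G,M)\subseteq\cC(G)$ consist of the cosets of proper supplements to $M$.

\begin{theorem}[Brown~{\cite[\S 8]{Brown}}]\label{thm:brown}
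~
\begin{enumerate}[(i)]
\item $\cC(G)\simeq\cC(G/M)*\cC(G,M)$.
\item If $G\neq 1$ is solvable, then $\cC(G)$ is homotopy equivalent to a wedge
of one or more spheres, all of the same dimension.
\end{enumerate}
\end{theorem}

For nonsolvable groups, Ramras~\cite{Ramras} studied the connectivity of
$\cC(G)$. Shareshian and Woodroofe~\cite{SW} proved that $\cC(G)$ is never
$\F_2$-acyclic, and with Guralnick~\cite{GSW} they proved that it is never
rationally acyclic.

Similar questions have been asked about other posets attached to groups.
Kratzer and Th\'evenaz~\cite{KT} showed that subgroup lattices of solvable
groups give wedges of spheres, and Shareshian~\cite{Shareshian} conjectured the
same for all intervals $(K,G)$. He proved that a minimal exception has $G$
almost simple, or has $K$ a complement to a nonabelian minimal normal subgroup.
The result closest in form to ours is due to Saki and
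Faghihi~\cite[Theorem 3.1]{SF}. Using powers of simple groups, they realize a
suspension of any finite complex as a homotopy retract of the order complex
attached to a subrack lattice.

Our construction is related to one used by DeMeo~\cite[Chapter 5]{DeMeo} for placing a
prescribed configuration inside a subgroup lattice. Following
Kurzweil~\cite{Kurzweil}, one lets a group act on a power of a simple group, so
that its overgroup structure reappears, upside down, among the diagonal
subgroups. Dedekind's rule then converts these invariant subgroups into an
interval~\cite[Lemmas 5.3.2 and 5.4.2]{DeMeo}. We need the twisted form of this
construction, in which diagonal subgroups correspond to extensions of a
homomorphism. That correspondence is known from the work of Aschbacher and
Scott~\cite{AS}, Baddeley and Lucchini~\cite{BL}, and
Aschbacher~\cite{Aschbacher}; Chapter~\ref{ch:twisted} proves the version we
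use.

In Chapters~\ref{ch:solvable} and~\ref{ch:complements} we apply the twisted form to
prescribe the links of the minimal vertices of $\cC(G,M)$. This alone decides
nothing about $\cC(G)$, since even a contractible complex can have arbitrary
links. The main step comes in Chapter~\ref{ch:cosets}. There we show that the
obstruction used to shape the links also makes the rest of $\cC(G,M)$ so small,
up to homotopy, that nearly all the links must split off.

\chapter{An Overview of Twisted Wreath Products}\label{ch:twisted}

Fix groups $B\leq H$, a nonabelian simple group $T$, and a homomorphism
$\alpha:B\to\Aut(T)$. We identify $T$ with $\Inn(T)$ and write $\bar\alpha$ for
the induced map $B\to\Out(T)$. Put
\[
M=\{f:H\to T\mid f(bh)=\alpha(b)(f(h))\text{ for all }b\in B,\ h\in H\}.
\]
This is a group isomorphic to $T^{|H:B|}$. The group $H$ acts on it by
$(g\cdot f)(h)=f(hg)$ and permutes its simple factors transitively. The
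\emph{twisted wreath product} is $G=M\rtimes H$. We write $\ev_h(f)=f(h)$. For
$k=mg\in G$, with $m\in M$ and $g\in H$, we have
\begin{equation}\label{eq:conj}
(kfk^{-1})(h)=m(h)\,f(hg)\,m(h)^{-1}.
\end{equation}

An \emph{extension} of $\alpha$ is a pair $e=(U,\psi)$, where $B\leq U\leq H$
and $\psi:U\to\Aut(T)$ is a homomorphism that restricts to $\alpha$. Extensions
are ordered by restriction. Let $\cE$ be the poset of those with $U\neq B$.
Each extension gives an $H$-invariant subgroup
\[
M_e=\{f\in M\mid f(uh)=\psi(u)(f(h))\text{ for all }u\in U,\ h\in H\}.
\]

\section{Supplements of diagonal type}

Let $K$ be a supplement to $M$ in $G$. By~\eqref{eq:conj}, the subgroups
$\ev_h(K\cap M)$ are all conjugate in $T$. They are trivial exactly when $K$ is
a complement. We say that $K$ has \emph{diagonal type} if they equal $T$, and
\emph{product type} if they are nontrivial and proper.

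\begin{lemma}\label{lem:diagonal}
Let $K$ be a supplement of diagonal type and let $N=K\cap M$. Put
$N_h=N\cap\ker\ev_h$ and $U=U(K)=\{u\in H\mid N_u=N_1\}$.
\begin{enumerate}[(i)]
\item $U$ is a subgroup containing $B$. Evaluation on a right transversal of
$U$ is an isomorphism $N\cong T^{|H:U|}$, and $K$ is transitive on the simple
factors of $N$.
\item There are unique automorphisms $\theta_{u,h}$ of $T$, for $u\in U$ and
$h\in H$, with
\[
N=\{f\in M\mid f(uh)=\theta_{u,h}(f(h))\text{ for all }u\in U,\ h\in H\}.
\]
The image of $\theta_{u,h}$ in $\Out(T)$ depends only on $u$, and defines a
homomorphism $U\to\Out(T)$ extending $\bar\alpha$.
\item $K=N_G(N)$.
\item If $K\leq K'\leq G$, then $U(K')\leq U$, and $K'$ is determined by $K$
and $U(K')$.
\item The map $e\mapsto M_e$ is an order anti-isomorphism from the extensions
of $\alpha$ onto the $H$-invariant subgroups of $M$ that $\ev_1$ maps onto $T$.
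\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $k=mg\in K$, equation~\eqref{eq:conj} gives $k^{-1}N_hk=N_{hg}$. Thus
$K$ acts transitively on the set of kernels $N_h$, through its quotient $H$,
and $U$ is the stabilizer of $N_1$ in $H$. Clearly $B\leq U$. The distinct
kernels correspond to the cosets $Uh$, and they intersect trivially. A group
maps onto the product of its quotients by distinct normal subgroups whenever
these quotients are nonabelian simple~\cite{Hall}. This proves (i).

(ii) Since $N_{uh}=N_h$, there is a unique $\theta_{u,h}$ such that
$f(uh)=\theta_{u,h}(f(h))$ for all $f\in N$. At most $|T|^{|H:U|}$ functions
satisfy these equations, so they define $N$. Choose $k=mh\in K$ and apply the
equation for $\theta_{u,1}$ to $kfk^{-1}$. We get
\begin{equation}\label{eq:theta}
m(u)\,f(uh)\,m(u)^{-1}=\theta_{u,1}\bigl(m(1)\,f(h)\,m(1)^{-1}\bigr)
\qquad(f\in N).
\end{equation}
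So $\theta_{u,h}$ and $\theta_{u,1}$ agree modulo $\Inn(T)$. The rest follows
from $\theta_{uv,1}=\theta_{u,v}\theta_{v,1}$ and $\theta_{b,1}=\alpha(b)$.

(iii) If $m\in M$ normalizes $N$, then by (ii) the elements $m(uh)$ and
$\theta_{u,h}(m(h))$ induce the same inner automorphism of $T$. They are
therefore equal, so $m\in N$. Hence $N_G(N)=K\,N_M(N)=K$.

(iv) The equations defining $K'\cap M$ hold on $N$. So $U(K')\leq U$, and the
automorphisms attached to $K'$ are the $\theta_{u,h}$ with $u\in U(K')$. Now
use (ii) and (iii).

(v) If $N$ is $H$-invariant and $\ev_1(N)=T$, take $K=NH$. We may then choose
$m=1$ in~\eqref{eq:theta}. So $\psi(u)=\theta_{u,h}$ is independent of $h$ and
is a homomorphism, and $N=M_{(U,\psi)}$. Conversely, a function in
$M_{(U,\psi)}$ may take arbitrary values on a right transversal of $U$, so this
procedure recovers $(U,\psi)$ from $M_{(U,\psi)}$. Clearly $e'\leq e$ implies
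$M_e\leq M_{e'}$, and the proof of (iv) gives the converse.
\end{proof}

\section{The interval above a complement}

For $\Gamma\leq\Aut(T)$, let $\cL(\Gamma)$ be the poset of nontrivial proper
$\Gamma$-invariant subgroups of $T$.

\begin{lemma}\label{lem:interval}
~
\begin{enumerate}[(i)]
\item If $\psi(U)=\alpha(B)$ for every extension $(U,\psi)$, then
$(H,G)\simeq\cL(\alpha(B))*\cE$.
\item If $H$ is solvable and $\alpha(B)\cap T\neq 1$, then $(H,G)$ is
contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
By Dedekind's rule, $K\mapsto K\cap M$ identifies $(H,G)$ with the poset $\cQ$
of nontrivial proper $H$-invariant subgroups of $M$. Let $\cQ_0$ be the
down-set of those $N$ with $\ev_1(N)\neq T$. By Lemma~\ref{lem:diagonal}(v),
the other members of $\cQ$ are the $M_e$ with $e\in\cE$.

For any extension $e=(U,\psi)$, put $\cQ_e=\{N\in\cQ_0\mid N\leq M_e\}$. This
equals $\cQ_0$ when $U=B$. If $N\in\cQ_e$, then $\ev_1(N)$ is
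$\psi(U)$-invariant and contains every value of every function in $N$. For
$R\in\cL(\psi(U))$, the group $M_e(R)=\{f\in M_e\mid f(H)\subseteq R\}$ lies in
$\cQ_e$, and
\[
\ev_1(N)\leq R\quad\Longleftrightarrow\quad N\leq M_e(R).
\]
So by (T1),
\begin{equation}\label{eq:residuated}
\ev_1:\cQ_e\to\cL(\psi(U))\quad\text{is a homotopy equivalence.}
\end{equation}

(i) Here~\eqref{eq:residuated} shows that each inclusion
$\cQ_e\subseteq\cQ_0$ is a homotopy equivalence. Map $\cQ$ to the ordinal sum
having $\cL(\alpha(B))$ below and the dual of $\cE$ above, by
$N\mapsto\ev_1(N)$ on $\cQ_0$ and by $M_e\mapsto e$ elsewhere. The preimage of
the down-set of $R\in\cL(\alpha(B))$ has a greatest element. The preimage of
the down-set of $e$ is $\cQ_0\cup\cQ_{\leq M_e}$. This is a union of two
down-sets meeting in $\cQ_e$, which is a deformation retract of $\cQ_0$. So the
union deformation retracts onto the cone $\cQ_{\leq M_e}$. Apply (T2) and (T5).

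(ii) For each extension, $R_0=\psi(U)\cap T$ is nontrivial and solvable, so it
belongs to $\cL(\psi(U))$. It normalizes every $R\in\cL(\psi(U))$, and
$RR_0\neq T$ because $R$ is not normal in $T$. Thus $R\leq RR_0\geq R_0$
contracts $\cL(\psi(U))$. By~\eqref{eq:residuated}, $\cQ_0$ and all the $\cQ_e$
are contractible. By (T2), the inclusion $\cQ_0\subseteq\cQ$ is a homotopy
equivalence.
\end{proof}

The next lemma allows us to apply this to every complement.

\begin{lemma}\label{lem:other}
Let $H'$ be a complement to $M$, identified with $H$ by the projection
$G\to H$. Then $G=M\rtimes H'$ is isomorphic, by a map that is the identity on
$H'$, to the twisted wreath product defined by some $\alpha':B\to\Aut(T)$ with
$\bar\alpha'=\bar\alpha$.
\end{lemma}

\begin{proof}
Write $h'=m_hh$ for the element of $H'$ over $h$. For $b\in B$, let
$\alpha'(b)$ be $\alpha(b)$ followed by conjugation by $m_b(1)$.
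By~\eqref{eq:conj}, $\ev_1(b'fb'^{-1})=\alpha'(b)(\ev_1(f))$, so $\alpha'$ is a
homomorphism. Send $f\in M$ to the function $h\mapsto\ev_1(h'fh'^{-1})$. This
is an injective equivariant homomorphism into the base group defined by
$\alpha'$, and the two base groups have the same order.
\end{proof}

\part{Coset Posets of Prescribed Shape}

\chapter{Extensions in a Solvable Group}\label{ch:solvable}

From now on $\Lambda$ is a fixed simplicial complex with vertex set
$[n]=\{1,\dots,n\}$, where $n\geq 1$. In this chapter we construct a solvable
group in which the extensions of a character of order $3$ form a poset
homotopy equivalent to $\Sigma\Lambda$. The link between subgroups of an
extraspecial group and isotropic subspaces is classical;
compare~\cite[\S 10]{Quillen}.

\section{A symplectic module}

Let $F_1,\dots,F_r$ be a list of all the maximal faces of $\Lambda$,
\emph{with repetitions allowed}. Later we let $r$ tend to infinity, keeping all
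other choices fixed.

Choose an even integer $m\geq 2$, put $c=2^m-1$, and choose units
$d_1,\dots,d_n$ modulo $c$ that lie in distinct cosets of $\langle 2\rangle$.
This is possible for large $m$, since $\langle 2\rangle$ has order $m$ and
there are at least $\sqrt{c/2}$ units. Note that $3$ divides $c$.

Let $C=\F_{2^m}^\times$. Let $A_j$ be the additive group of $\F_{2^m}$, on which
$x\in C$ acts as multiplication by $x^{d_j}$. These $\F_2C$-modules are
irreducible and nontrivial. They are pairwise nonisomorphic, because a
generator $\xi$ of $C$ has the eigenvalues $\xi^{d_j},\xi^{2d_j},\xi^{4d_j},
\dots$ on $A_j$. Hence the submodules of $A=A_1\oplus\dots\oplus A_n$ are
exactly the $A_\sigma=\bigoplus_{j\in\sigma}A_j$ with $\sigma\subseteq[n]$.

Write $\F_9=\F_3\oplus\F_3i$ with $i^2=-1$. For $1\leq l\leq r$, define a
character of $A$ by
\[
\chi_l(a_1,\dots,a_n)=\prod_{j\notin F_l}(-1)^{\Tr(a_j)},
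\]
where $\Tr$ is the trace to $\F_2$. Let $V_l$ be the $\F_9$-space with basis
$\{v_x\mid x\in C\}$, on which $A\rtimes C$ acts by
\[
y\,v_x=v_{yx}\quad(y\in C),\qquad
a\,v_x=\chi_l(x^{-1}\cdot a)\,v_x\quad(a\in A).
\]
Put $V=V_1\oplus\dots\oplus V_r$. Let $J=\langle i\rangle^r$ act on $V$, its
$l$-th coordinate acting by scalars on $V_l$. Define
\[
W=(A\rtimes C)\times J,\qquad W_\sigma=(A_\sigma\rtimes C)\times J.
\]
The subgroups of $W$ containing $W_\emptyset=C\times J$ are precisely the
$W_\sigma$.

The group $W$ preserves the Hermitian form on $V$ for which the union of the
given bases is orthonormal. Let $\omega(u,v)\in\F_3$ be the coefficient of $i$
in the value of this form. Then $\omega$ is a nondegenerate $W$-invariant
alternating form on $V$, viewed as an $\F_3$-space of dimension $2rc$. For an
$\F_9$-subspace the two forms give the same orthogonal space. Let $\cI_\sigma$
be the poset of nonzero $W_\sigma$-invariant $\F_3$-subspaces on which $\omega$
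vanishes.

\begin{lemma}\label{lem:isotropic}
If $\sigma$ is a face of $\Lambda$ or is empty, then $\cI_\sigma$ is
contractible. Otherwise $\cI_\sigma$ is empty.
\end{lemma}

\begin{proof}
Applying the scalars $-1$ and $i$ in one coordinate at a time, we see that a
$J$-invariant $\F_3$-subspace of $V$ is a direct sum of $\F_9$-subspaces of the
$V_l$.

\emph{Case 1: $\sigma\subseteq F_l$ for some $l$.} Then $A_\sigma$ acts
trivially on $V_l$, so the line $I_0=\F_9\sum_xv_x\leq V_l$ is
$W_\sigma$-invariant. Since $3$ divides $c$, we have $I_0\leq I_0^\perp$, so
$I_0\in\cI_\sigma$. The space $I_0^\perp$ consists of the vectors whose
$V_l$-coordinates sum to zero.

Suppose that $I\in\cI_\sigma$ meets $I_0^\perp$ trivially. Then $I\leq V_l$,
and $I$ embeds in $V/I_0^\perp$, on which $C$ acts trivially. Thus $C$ fixes
$I$ pointwise, so $I\leq I_0\leq I_0^\perp$, a contradiction. Therefore
\[
I\;\geq\;I\cap I_0^\perp\;\leq\;(I\cap I_0^\perp)+I_0\;\geq\;I_0
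\]
is a sequence of maps on $\cI_\sigma$, and it contracts $\cI_\sigma$ by (T1).

\emph{Case 2: $\sigma$ lies in no $F_l$.} Fix $l$ and choose
$j\in\sigma\setminus F_l$. The group $A_j$ acts on the vectors $v_x\in V_l$
through the characters $a\mapsto(-1)^{\Tr(x^{-d_j}a)}$, which are pairwise
distinct. So an $A_j$-invariant $\F_9$-subspace of $V_l$ is spanned by some of
the $v_x$, and $C$ permutes these transitively. Hence every
$W_\sigma$-invariant subspace of $V$ is a sum of some of the $V_l$, and
$\omega$ is nondegenerate on it.
\end{proof}

\section{The poset of extensions}

Let $Q$ be the set $V\times\F_3$ with the multiplication
\[
(u,s)(v,s')=(u+v,\;s+s'+\omega(u,v)).
\]
The group $W$ acts on $Q$ through the first coordinate. Put $Z=0\times\F_3$ and
\[
H=Q\rtimes W,\qquad B=Z\times W_\emptyset .
\]
The group $H$ is solvable.

\begin{lemma}\label{lem:extensions}
Let $\varphi$ be an element of order $3$ in any group $\Gamma$, and define
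$\alpha:B\to\Gamma$ by $\alpha((0,s)w)=\varphi^s$.
\begin{enumerate}[(i)]
\item The subgroups of $H$ containing $B$ are the groups
$U_{\sigma,I}=(I\times\F_3)\rtimes W_\sigma$, where $I$ is a
$W_\sigma$-invariant subspace of $V$.
\item The map $\alpha$ extends to a homomorphism $U_{\sigma,I}\to\Gamma$ if and
only if $\omega$ vanishes on $I$. In that case the extension is unique, its
image is $\langle\varphi\rangle$, and $|H:U_{\sigma,I}|\geq 3^{rc}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\in J$ be the element acting as $-1$ on $V$. It is central in $W$.

(i) Suppose that $B\leq U$ and $g=(v,s)w\in U$. Then $U$ contains
$g(zgz^{-1})^{-1}=(2v,0)=(v,0)^{-1}$, hence also $(v,s)$ and $w$. So
$U=(U\cap Q)(U\cap W)$, with $Z\leq U\cap Q$ and $W_\emptyset\leq U\cap W$.

(ii) An extension $\psi$ kills $W_\emptyset$, hence also the commutator
subgroup $[A_\sigma,C]=A_\sigma$. For $v\in I$, the element $(v,0)$ has order
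dividing $3$ and is inverted by $z\in\ker\psi$, so $\psi$ kills it too. Thus
necessarily $\psi((v,s)w)=\varphi^s$. This formula defines a homomorphism
exactly when $\omega$ vanishes on $I$. Such an $I$ has dimension at most $rc$,
which gives the bound on the index.
\end{proof}

Whatever $\Gamma$ is, the poset of proper extensions of $\alpha$ is therefore
\[
\cE=\{(\sigma,I)\mid \sigma\subseteq[n],\ I\in\cI_\sigma\cup\{0\}\}
\setminus\{(\emptyset,0)\},
\]
ordered by inclusion in both coordinates.

\begin{prop}\label{prop:E}
$\cE\simeq\Sigma\Lambda$.
\end{prop}

\begin{proof}
The up-sets $\cE_1=\{\sigma\neq\emptyset\}$ and $\cE_2=\{I\neq 0\}$ cover
$\cE$, so their order complexes cover that of $\cE$. The first is contracted by
$(\sigma,I)\geq(\sigma,0)\leq([n],0)$. The map
$(\sigma,I)\mapsto(\emptyset,I)$ shows that $\cE_2\simeq\cI_\emptyset$, which
is contractible.

By Lemma~\ref{lem:isotropic}, the projection $(\sigma,I)\mapsto\sigma$ takes
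$\cE_1\cap\cE_2$ to the poset of nonempty faces of $\Lambda$. The preimage of
the up-set of a face $\tau$ is homotopy equivalent to $\cI_\tau$, by way of
$(\sigma,I)\mapsto(\tau,I)$, and so is contractible. Thus
$\cE_1\cap\cE_2\simeq\Lambda$ by (T2), and (T4) completes the proof.
\end{proof}

\chapter{Complements}\label{ch:complements}

\section{The group $\SL_2(8)$}

For the rest of the paper $T=\SL_2(8)=\mathrm{PGL}_2(8)$. Let $\varphi$ be the
automorphism that squares matrix entries, and let $\Phi=\langle\varphi\rangle$,
a group of order $3$. We use the following classical facts;
see~\cite{Atlas} and~\cite[II.8]{Huppert}.
\begin{itemize}
\item $T$ is simple, and its proper subgroups are solvable.
\item $\Aut(T)=T\rtimes\Phi$. All complements to $T$ in this group are
conjugate (a case of Lang's theorem), and $C_T(\Phi)=\SL_2(2)$ has order $6$.
\item On the projective line over $\F_{64}$, a nonidentity element of $T$
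either has order $2$ and exactly one fixed point, or has odd order and exactly
two fixed points.
\end{itemize}

\begin{lemma}\label{lem:circles}
The poset $\cL(\Phi)$ is homotopy equivalent to a wedge of six circles.
\end{lemma}

\begin{proof}
Exactly seven sets of one or two points of the projective line are stable
under squaring. They are the three singletons and the three pairs in
$\{0,1,\infty\}$, and the pair $O_*=\F_4\setminus\F_2$. For each such set $O$,
the setwise stabilizer $T_O$ is a proper $\Phi$-invariant subgroup.

Let $R\in\cL(\Phi)$. Being solvable, $R$ has a nontrivial characteristic
elementary abelian subgroup $R_0$. The nonidentity elements of $R_0$ all have
the same set $O$ of one or two fixed points. This set is stable under $R$, and
also under squaring because $\varphi(R_0)=R_0$. So the seven down-sets
$\{R\mid R\leq T_O\}$ cover $\cL(\Phi)$. An intersection of some of them is a
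cone if a nonidentity element of $T$ stabilizes all the sets $O$ involved, and
is empty otherwise.

An element of odd order stabilizes $O$ only if it fixes $O$ pointwise. An
involution fixes just one point, and interchanges the members of any pair that
it stabilizes. So the sets stabilized by one nonidentity element all belong to
one of the six triples
\[
\bigl\{\{x\},\{y\},\{x,y\}\bigr\},\qquad
\bigl\{\{z\},\{x,y\},O_*\bigr\},\qquad
\text{where }\{x,y,z\}=\{0,1,\infty\}.
\]
The first kind is realized by an element of order $7$, and the second by an
involution in $\SL_2(2)$. The nerve is thus a connected union of six triangles
on seven vertices, no two of which share an edge. It collapses to a connected
graph with Euler characteristic $7-18+6=-5$. Apply (T3).
\end{proof}

\section{The intervals above the complements}

Let $H$, $B$ and $\alpha$ be as in Lemma~\ref{lem:extensions}, with
$\Gamma=\Aut(T)$ and with $\varphi$ as above. From here on, $G=M\rtimes H$ is
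the resulting twisted wreath product. It depends on $r$.

\begin{prop}\label{prop:complements}
For each complement $H'$ to $M$ in $G$, the poset $(H',G)$ is either
contractible or homotopy equivalent to $\bigvee_6\Sigma^3\Lambda$. The second
alternative holds for the conjugates of $H$, and these have $|M|^2/6$ left
cosets altogether.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:extensions}, every extension of $\alpha$ has image $\Phi$.
So Lemma~\ref{lem:interval}(i), Proposition~\ref{prop:E} and
Lemma~\ref{lem:circles} give
\[
(H,G)\simeq\cL(\Phi)*\cE\simeq\Bigl(\bigvee_6S^1\Bigr)*\Sigma\Lambda
\simeq\bigvee_6\Sigma^3\Lambda .
\]

For an arbitrary complement $H'$, take $\alpha'$ as in Lemma~\ref{lem:other}.
If $\alpha'(B)\cap T\neq 1$, then $(H',G)$ is contractible by
Lemma~\ref{lem:interval}(ii). Otherwise $\alpha'(B)$ is a complement to $T$ in
$\Aut(T)$, so $\theta\alpha'(B)\theta^{-1}=\Phi$ for some $\theta\in\Aut(T)$.
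The elements $\theta\alpha'(b)\theta^{-1}$ and $\alpha(b)$ of $\Phi$ have the
same image in the abelian group $\Out(T)$, so they are equal. Then
$f\mapsto\theta\circ f$ identifies the two twisted wreath products, and
$(H',G)\cong(H,G)$.

Finally, $N_M(H)=C_M(H)$ consists of the constant functions with value in
$C_T(\Phi)$. So $H$ has $|M|/6$ conjugates, each of index $|M|$.
\end{proof}

\chapter{The Coset Poset}\label{ch:cosets}

Let $\cY\subseteq\cC(G,M)$ be the set of cosets of the proper supplements that
are not complements. The cosets of complements are minimal in $\cC(G,M)$.
Hence $\cC(G,M)$ is obtained from $\cY$ by attaching one cone for each coset
$gH'$ of a complement, and the base of this cone is a copy of $(H',G)$. We
first show that $\kappa(\cY)$ is negligible in comparison with $|M|^2$. We then
deduce that almost all the cones split off after suspension.

\section{Counting cells}

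\begin{lemma}\label{lem:cells}
Let $P_0$ be a down-set in a poset $P$. For a nonempty chain $\tau$ in
$P\setminus P_0$, put $P_\tau=\{x\in P_0\mid x<\min\tau\}$. Then
\[
\kappa(P)\leq\kappa(P_0)+\sum_\tau\bigl(1+\kappa(P_\tau)\bigr).
\]
\end{lemma}

\begin{proof}
Start from $P_0$ and take the chains $\tau$ in order of increasing size. At the
step for $\tau$, add all simplices whose part outside $P_0$ is $\tau$. Viewing
$\tau$ as a closed simplex, this attaches $\tau*P_\tau$ along
$\partial\tau*P_\tau$. If $X\simeq P_\tau$ has $\kappa(P_\tau)$ cells, that
pair is homotopy equivalent to the CW pair $(\tau*X,\partial\tau*X)$, which has
$1+\kappa(P_\tau)$ relative cells. By homotopy invariance of gluing and
cellular approximation, the step increases $\kappa$ by at most this number.
\end{proof}

Supplements of product type are handled by a Galois closure. Let $n_T$ be the
number of subgroups of $T$, and put $\beta=2^{n_T}\cdot 2^{2^{n_T}}$.

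\begin{lemma}\label{lem:product}
Let $N=T_1\times\dots\times T_d\cong T^d$ be a normal subgroup of a group $K$
that permutes the $T_i$ transitively. Let $\cY_0(K,N)$ be the poset of left
cosets of those $L\leq K$ for which $LN=K$ and the projections of $L\cap N$ to
the $T_i$ are nontrivial and proper. Then
\[
\kappa(\cY_0(K,N))\leq\beta\,|N|^2\,2^{-d}.
\]
\end{lemma}

\begin{proof}
Call a subgroup $R=R_1\times\dots\times R_d$ a \emph{box} if $1<R_i<T_i$ for
all $i$. For $L$ as in the statement, let $\cF(L)$ be the set of boxes
normalized by $L$. It is nonempty, since it contains the product of the
projections of $L\cap N$. Put
\[
\widehat L=\bigcap_{R\in\cF(L)}N_K(R).
\]
Then $L\leq\widehat L$. The group $\widehat L\cap N$ is the product of the
groups $\bigcap_RN_{T_i}(R_i)$. Each of these is proper because $T$ is simple,
and nontrivial because it contains a projection of $L\cap N$. So $\widehat L$
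is again a subgroup of the kind considered, and
\begin{equation}\label{eq:index}
|K:\widehat L|=|N:\widehat L\cap N|\leq|N|\,2^{-d}.
\end{equation}
The map $gL\mapsto g\widehat L$ is order preserving and lies above the
identity. By (T1), it is enough to count the chains in its image. Note that
$\cF(\widehat L)=\cF(L)$, and that this set determines $\widehat L$.

Fix $k_i\in K$ with $k_iT_1k_i^{-1}=T_i$. Since $LN=K$, the group $L$ contains
$k_ix_i$ for some $x_i\in N$. Let $y_i$ be the $T_1$-component of $x_i$. Every
$R\in\cF(L)$ satisfies $R_i=(k_iy_i)R_1(k_iy_i)^{-1}$. Therefore $\cF(L)$ has
at most $n_T$ members. It is determined by $(y_1,\dots,y_d)$ and the set of
first components $R_1$, so there are at most $2^{n_T}|N|$ groups $\widehat L$.

A chain of such groups with least member $\widehat L$ is determined by a set of
subsets of $\cF(L)$, so there are at most $2^{2^{n_T}}$ of these chains. A
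chain of cosets is determined by its chain of subgroups and its least coset.
Together with~\eqref{eq:index}, this gives the bound.
\end{proof}

\begin{prop}\label{prop:small}
As $r\to\infty$, we have $\kappa(\cY)/|M|^2\to 0$.
\end{prop}

\begin{remark}
It matters here that $\varphi$ is an outer automorphism. Because of this, the
obstruction in Lemma~\ref{lem:extensions} applies to all supplements of
diagonal type, including those that contain no conjugate of $H$.
\end{remark}

\begin{proof}
Write $\nu=|H:B|$, so that $|M|=|T|^\nu$. The cosets of product type form the
down-set $\cY_0=\cY_0(G,M)$ of $\cY$. The other members of $\cY$ are the cosets
of proper supplements of diagonal type. Since extensions are unique, we may
regard $\cE$ as a set of subgroups of $H$.

\begin{claim}\label{claim:count}
If $K$ is a proper supplement of diagonal type, then $U(K)\in\cE$. For a given
$U\in\cE$ of index $d$ in $H$, there are at most $|T|^{2(\nu-d)}$ cosets of
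supplements $K$ of diagonal type with $U(K)=U$.
\end{claim}

Indeed, $U(K)\neq B$ because $K\neq G$. By Lemma~\ref{lem:diagonal}(ii),
$\bar\alpha$ extends to $U(K)$. Lemma~\ref{lem:extensions}, applied with
$\Gamma=\Out(T)$, shows that $U(K)\in\cE$ and that this extension is unique.

Let $u$ run over a right transversal of $B$ in $U$ that contains $1$, and let
$h$ run over a right transversal of $U$ in $H$. The products $uh$ form a right
transversal of $B$ in $H$. So $K\cap M$ is determined by the $\nu-d$
automorphisms $\theta_{u,h}$ with $u\neq 1$. Each of these lies in a coset of
$\Inn(T)$ that does not depend on $K$. Since $K=N_G(K\cap M)$, there are at
most $|T|^{\nu-d}$ choices of $K$, and each has index $|T|^{\nu-d}$ in $G$.
This proves the claim.

\begin{claim}\label{claim:below}
If $K$ has diagonal type and $d=|H:U(K)|$, then the members of $\cY_0$
contained in a coset $gK$ form a poset with
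$\kappa\leq\beta\,|T|^{2d}\,2^{-d}$.
\end{claim}

To see this, put $N=K\cap M$. A subgroup $L\leq K$ satisfies $LM=G$ if and only
if $LN=K$. By Lemma~\ref{lem:diagonal}(i), the projections of $N$ onto its
simple factors are given by evaluations, and $K$ is transitive on the factors.
So the poset in question is isomorphic to $\cY_0(K,N)$, and
Lemma~\ref{lem:product} applies.

\medskip
Now apply Lemma~\ref{lem:cells} to $\cY_0\subseteq\cY$. By
Lemma~\ref{lem:diagonal}(iv), a chain $gK_0<\dots<gK_q$ in
$\cY\setminus\cY_0$ is determined by $gK_0$ together with the chain
$U(K_0)>\dots>U(K_q)$ in $\cE$. Fix the latter chain and let $d=|H:U(K_0)|$.
By Claims~\ref{claim:count} and~\ref{claim:below}, the corresponding terms
contribute at most
\[
|T|^{2(\nu-d)}\bigl(1+\beta\,|T|^{2d}\,2^{-d}\bigr)\leq 2\beta\,|M|^2\,2^{-d}.
\]
Also $\kappa(\cY_0)\leq\beta|M|^22^{-\nu}$ by Lemma~\ref{lem:product}. Both $d$
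and $\nu$ are at least $3^{rc}$, by Lemma~\ref{lem:extensions}.

Put $\lambda=\log_2|H|$. A maximal chain of subgroups of $H$ has length at most
$\lambda$, and is obtained by adjoining one element at a time. So there are at
most $|H|^\lambda=2^{\lambda^2}$ maximal chains. Consequently $\cE$ has at most
$2^{\lambda^2+\lambda+1}$ chains, counting the empty one. We conclude that
\[
\kappa(\cY)/|M|^2\;\leq\;2\beta\cdot 2^{\lambda^2+\lambda+1-3^{rc}}.
\]
Since $|H|=3^{2rc+1}\,2^{mn}\,c\,4^r$, the number $\lambda$ grows only linearly
with $r$. So the right side tends to $0$.
\end{proof}

\section{A splitting lemma}

We use the Spanier--Whitehead category of finite pointed CW complexes;
see~\cite[Chapter 1]{Margolis}. Its morphism groups are
$\{X,X'\}=\varinjlim_j[\Sigma^jX,\Sigma^jX']$. It is additive, with the wedge
as direct sum, and triangulated by mapping cones. The groups $\{X,X'\}$ are
finitely generated, by Serre's finiteness theorem. Two complexes that are
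isomorphic in this category become homotopy equivalent after sufficiently many
suspensions.

\begin{lemma}\label{lem:split}
For each nonempty finite complex $D$ there is an integer $\gamma\geq 1$ with
the following property. Let $X$ be obtained from a complex $Y$ by attaching
cones over nonempty subcomplexes $Y_1,\dots,Y_q$, where $q\geq 1$. Suppose that
\[
\bigvee_i\Sigma Y_i\simeq\bigvee_{t_0}D
\qquad\text{and}\qquad g:=\gamma\,\kappa(Y)<t_0 .
\]
Then for all sufficiently large $j$,
\[
\Sigma^jX\simeq\Theta_j\vee\bigvee_{t_0-g}\Sigma^jD,
\qquad\text{where }\kappa(\Theta_j)\leq\kappa(Y)+g\,\kappa(D).
\]
\end{lemma}

\begin{proof}
The groups $\{D,S^d\}$ vanish for $d>\dim D$. Choose $\gamma\geq 1$ so that
each of them, for $d\geq 0$, is generated by $\gamma$ elements. A subgroup of a
finitely generated abelian group needs no more generators than the whole group.
So the exact sequence of a cell attachment shows that adding one cell to a
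complex $X'$ raises the number of generators needed for $\{D,X'\}$ by at most
$\gamma$. Using the reduced suspension of a smallest model of $Y$, we find that
$\{D,\Sigma Y\}$ is generated by $g$ elements.

The unreduced suspension $\Sigma X$ is obtained from $\Sigma Y$ by attaching a
contractible complex along each $\Sigma Y_i$. All the $\Sigma Y_i$ contain the
north pole, which we take as base point. Hence $\Sigma X$ is homotopy
equivalent to the mapping cone of a map
\[
f:\bigvee_{t_0}D\simeq\bigvee_i\Sigma Y_i\longrightarrow\Sigma Y .
\]
The components of $f$ define a homomorphism $\Z^{t_0}\to\{D,\Sigma Y\}$, whose
image is generated by $g$ elements. By the Smith normal form, $\Z^{t_0}$ has a
basis with $t_0-g$ of its members in the kernel.

The group $\mathrm{GL}_{t_0}(\Z)$ acts on $\bigvee_{t_0}D$ by automorphisms in
the Spanier--Whitehead category. After composing with one of them, we may
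assume that $f$ is zero on $t_0-g$ summands. The cone of $f$ is then isomorphic
to the wedge of $\bigvee_{t_0-g}\Sigma D$ with the cone of a stable map
$f':\bigvee_gD\to\Sigma Y$. After enough suspensions, $f'$ is represented by a
cellular map between reduced suspensions of smallest models. The mapping cone
of that map has at most $\kappa(Y)+g\,\kappa(D)$ cells. Suspending further
turns the stable isomorphism into a homotopy equivalence.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $D=\Sigma^4\Lambda$ and take $\gamma$ from Lemma~\ref{lem:split}. Neither
depends on $r$. The complex $X=\cC(G,M)$ is obtained from $\cY$ by attaching
cones. By Proposition~\ref{prop:complements}, the wedge of the suspensions of
their bases is homotopy equivalent to $\bigvee_{t_0}D$ for some
$t_0\geq|M|^2$. Put $g=\gamma\,\kappa(\cY)$. By Proposition~\ref{prop:small},
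we can fix $r$ so large that
\[
g<t_0\qquad\text{and}\qquad
\kappa(\cY)+g\,\kappa(D)\leq\varepsilon\,(t_0-g).
\]
Lemma~\ref{lem:split} then gives, for all large $j$,
\begin{equation}\label{eq:final}
\Sigma^jX\simeq\Theta_j\vee\bigvee_{t_0-g}\Sigma^{j+4}\Lambda,
\qquad\kappa(\Theta_j)\leq\varepsilon\,(t_0-g).
\end{equation}

It remains to supply the suspensions. Let $G_k=G\times(\Z/2)^k$. The proper
supplements to the last factor $\Z/2$ of $G_k$ all have index $2$. So their
cosets form an antichain with at least two members, that is, a wedge of one or
more $0$-spheres. Applying Theorem~\ref{thm:brown}(i) repeatedly, we see that
$\cC(G_k)$ is homotopy equivalent to the join of $X$, $\cC(H)$, and $k$ such
antichains. Since $H$ is solvable, Theorem~\ref{thm:brown}(ii) and (T5) give
\[
\cC(G_k)\simeq\bigvee_w\Sigma^jX\qquad\text{for some }w\geq 1\text{ and }j\geq k.
\]
For large $k$ we may substitute~\eqref{eq:final}. This gives the required
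decomposition of $\cC(G_k)$, with $t=w(t_0-g)$ and with $\Theta$ a wedge of $w$
smallest models of $\Theta_j$. The subgroup $M$ is minimal normal in $G_k$, and
$G_k/M\cong H\times(\Z/2)^k$ is solvable.
\end{proof}

\chapter{Open Questions}

Our groups are very large, and the argument gives information only after many
suspensions. It leaves the following questions untouched.

\begin{enumerate}
\item Is $\cC(G)$ a wedge of spheres whenever $G$ is simple or almost simple?
\item Can $\SL_2(8)$ be replaced in Theorem~\ref{thm:main} by an arbitrary
nonabelian simple group $T$? The proof of Proposition~\ref{prop:small} needs
$\Out(T)\neq 1$.
\item What is the least degree in which the homology of a coset poset can have
torsion? Can the exponent $j$ in Theorem~\ref{thm:main} be bounded
independently of $\Lambda$ and $\varepsilon$?
\end{enumerate}

\end{document}
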